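# Exact results for perovskites in large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hubbard Hamiltonian of transition metal 3d and oxygen 2p holes on the $D$-dimensional perovskite lattice, without modifying its hybridization. We prove that a single power-law scaling of the hopping has a nontrivial limit once the chemical potential is properly placed. For $t\propto D^{-1/2}$ we determine the asymptotic ground state energy as a function of doping, for every repulsion $U>0$ and every charge transfer energy. The edges of the insulating plateau follow explicitly, including their leading shift, which is of order $\sqrt{\ln D/D}$. Across each edge the doping rises from $O(\ln^2D/D)$ to order $D^{-1/2}$ or more. The main tool is a new inequality that bounds the kinetic energy of carriers among quantum spins by the magnetic energy of their background.

---

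The parent compounds of the cuprates and many other transition metal (TM) oxides are insulators because of local correlations, and their gap involves the oxygen states as much as the $d$ states [1]. The size of this gap and the state formed by the first doped carriers are hard to obtain reliably, since repulsion, charge transfer energy and hybridization are all comparable. For the one band Hubbard model, Metzner and Vollhardt [2] showed that a hopping proportional to $D^{-1/2}$ leaves a nontrivial problem in large dimensions $D$. For the perovskite lattice, Valenti and Gros [3] found that this scaling produces decoupled TM-O dimers. Georges, Kotliar and Krauth [4] used a different lattice instead.

Schmalian, Lombardo, Avignon and Bennemann [5,6] argued that no scaling $t\propto D^{-\beta}$ has a nontrivial limit, and they scaled two hopping processes differently. They obtained an insulator at half filling in the non-crossing approximation, but not in iterated perturbation theory. Later dynamical mean field studies treated magnetic order [7], the metal insulator boundary [8] and realistic gaps [9], approximately or numerically. A rigorous lower bound on the Mott gap was recently given for the one band model [10]. Here we treat the unmodified perovskite Hamiltonian and obtain matching upper and lower bounds.

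Take $N=\ell^D$ TM sites with periodic boundary conditions, where $\ell\ge D$ is even, and one oxygen on each bond. With $\varepsilon_d=0$ and $\varepsilon_p=\Delta$, the hole Hamiltonian of Ref. [5] is, up to the sign convention for $p$,

$$
H=\Delta\sum_{\mathbf k\sigma}p^\dagger_{\mathbf k\sigma}p_{\mathbf k\sigma}-V\sum_{\mathbf k\sigma}\gamma_{\mathbf k}\,(d^\dagger_{\mathbf k\sigma}p_{\mathbf k\sigma}+{\rm H.c.})+U\sum_i n^d_{i\uparrow}n^d_{i\downarrow}, \tag{1}
$$

$$
V=\sqrt{2D}\,t,\qquad \gamma_{\mathbf k}^2=1-\frac{\epsilon_{\mathbf k}}{\sqrt{2D}},\qquad \epsilon_{\mathbf k}=\sqrt{2/D}\,(\cos k_1+\dots+\cos k_D).
$$

We assume $t,U>0$ and put $\tau=t/2$. In real space, $\epsilon_{ij}=(2D)^{-1/2}$ for nearest neighbours and zero otherwise. The omitted nonbonding oxygen levels lie at $\Delta$. They are empty in the ground state for chemical potentials below $\Delta$, a range that contains both plateau edges found below.

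The selective scaling of Ref. [5] replaces $t^2D\gamma_{\mathbf k}^2$ by $t^{*2}(2-\epsilon_{\mathbf k})$. Since $\epsilon_{\mathbf k}$ becomes Gaussian, this is negative on a finite fraction of the Brillouin zone and cannot be the squared modulus of a hybridization. The problem is absent for the semielliptic density of states used in Ref. [6], but that is not the density of states of Eq. (1).

Our results are expressed through the single cell

$$
h=\Delta n^p+Un^d_\uparrow n^d_\downarrow-V\sum_\sigma(d^\dagger_\sigma p_\sigma+{\rm H.c.}),
$$

whose lowest energy with $n$ holes we call $E_n$. Let $R=\sqrt{\Delta^2+4V^2}$ and $\cos2\theta=\Delta/R$, with $0<\theta<\pi/2$. One hole occupies $b=d\cos\theta+p\sin\theta$ and forms a spin doublet with $E_1=(\Delta-R)/2$. Two holes form the Zhang-Rice singlet [11]. Its energy $E_2$ is the lowest eigenvalue of

$$
\begin{pmatrix}U&-\sqrt2V&0\\-\sqrt2V&\Delta&-\sqrt2V\\0&-\sqrt2V&2\Delta\end{pmatrix},
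$$

with normalized positive eigenvector $(z_1,z_2,z_3)$. For hole doping $(+)$ and electron doping $(-)$ define

$$
\begin{aligned}
\mu_+&=E_2-E_1, &\kappa_+&=(\sqrt2z_1\cos\theta+z_2\sin\theta)(z_2\cos\theta+\sqrt2z_3\sin\theta),\\
\mu_-&=E_1, &\kappa_-&=\sin2\theta .
\end{aligned}\tag{2}
$$

Throughout, $D$ is sufficiently large. Constants $C$ and $O(\cdot)$ may depend on the parameters held fixed, but not on $D$, $\ell$, the doping or the state.

Our first result is that uniform scalings have nontrivial limits. Let $\Omega(\mu,T)$ be the grand potential per cell of Eq. (1). Let $\Omega_1(w,u,\mu,T)$ be that of the one band Hubbard model with dispersion $w\epsilon_{\mathbf k}$ and repulsion $u$, which is the model of Ref. [2]. Fix $\zeta$ and $T>0$. For $\beta=0$, that is, at fixed $t,U,\Delta$,

$$
\Omega(-V+\Delta/2+\zeta,\,T)=\Omega_1(t/2,\,U/4,\,\zeta,\,T)+O(D^{-1/2}). \tag{3}
$$

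For $\beta=1/2$, that is, at fixed $V,U,\Delta$, and for $\mu=\mu_\pm\mp\tau\zeta$,

$$
\Omega(\mu,\tau T)=E_1-\mu+\tau\left[\zeta+\Omega_1(\kappa_\pm,\infty,\zeta,T)+O(D^{-1/2})\right]. \tag{4}
$$

Thus the doped dimers form a strongly correlated band on the energy scale $\tau=V/\sqrt{8D}$.

Our main result concerns $\beta=1/2$. Let $e(n)$ be the ground state energy per cell at hole density $n$. For $0\le x\le1$ and $y=\max(x,D^{-1/2})$,

$$
e(1\pm x)-e(1)=\pm\mu_\pm x-\kappa_\pm\tau x\left[\sqrt{2\ln(1/y)}+O\big(\sqrt{\ln\ln D}\big)\right]+O\!\left(\frac{\ln^2D}{D^{3/2}}\right). \tag{5}
$$

Put $\mu^*_\pm=\mu_\pm\mp\kappa_\pm\tau\sqrt{\ln D}$, and let $\mu$ be at least $C\tau\sqrt{\ln\ln D}$ away from both values. Then every ground state of $H-\mu\hat N$ satisfies

$$
|n-1|\le C\,\frac{\ln^2D}{D}\quad\text{if }\mu_-^*<\mu<\mu_+^*,\qquad |n-1|\ge\frac1{3\sqrt D}\quad\text{otherwise}. \tag{6}
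$$

In this sense there is an insulating plateau for every $U>0$. Its width is

$$
E_2-2E_1-(\kappa_++\kappa_-)\,V\sqrt{\frac{\ln D}{8D}}+O\Big(\sqrt{\frac{\ln\ln D}{D}}\Big).
$$

To describe the magnetic state, let $\boldsymbol\sigma_i$ be the Pauli operators on the doublet of cell $i$, and zero on its other states. The operator

$$
M=\sum_{i<j}\epsilon_{ij}^2\,(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)
$$

has expectation $0$ in the Néel state and $N$ in the ferromagnet. At half filling, every ground state has $\langle M\rangle/N=O(D^{-1/2}\ln^2D)$. For fixed $a<1$ and $D^{-a}\le x\le D^{-1/2}$, every ground state has

$$
\langle M\rangle/N=x\,D^{1/2+o(1)}. \tag{7}
$$

Each carrier therefore destroys the antiferromagnetic correlations of $D^{1/2+o(1)}$ cells. This is the lever rule expected for separation into Néel and Nagaoka regions [12,13]. For the one band model in infinite dimensions, phase separation has been studied at weak coupling and numerically [14].

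We begin the derivation with some elementary estimates. Put

$$
\Lambda=\ln D,\qquad L=6\sqrt{\ln\Lambda}.
$$

We call a quantity *negligible* if, per site, it vanishes faster than every power of $1/D$. By Hoeffding's inequality, $|\epsilon_{\mathbf k}|>\lambda$ on a fraction at most $2e^{-\lambda^2/4}$ of the zone. Let $\hat\epsilon_{\mathbf k}$ equal $\epsilon_{\mathbf k}$ for $|\epsilon_{\mathbf k}|\le\Lambda$ and zero otherwise. Then ${\rm tr}|\epsilon-\hat\epsilon|$ and ${\rm tr}(\epsilon-\hat\epsilon)^2$ are negligible. The steps of a closed walk of length $2n<\ell$ can be grouped into opposite pairs, so

$$
(\epsilon^{2n})_{ii}\le(2n-1)!!\le\sqrt2\,(2n/e)^n. \tag{8}
$$

Expanding the square root gives $V\gamma_{\mathbf k}=\bar V-\tau(\hat\epsilon_{\mathbf k}+\rho_{\mathbf k})$, where $\bar V=V[1+O(1/D)]$ is the zone average. Here $\hat\epsilon_{ii}=\rho_{ii}=0$ and, by Eq. (8), $\sum_j\rho_{ij}^2\le C/D$. Hence

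$$
H=\sum_ih_i+\tau\,\mathcal T[\hat\epsilon+\rho],\qquad \mathcal T[v]=\sum_{ij\sigma}v_{ij}\,(d^\dagger_{i\sigma}p_{j\sigma}+p^\dagger_{i\sigma}d_{j\sigma}), \tag{9}
$$

where $h_i$ contains $\bar V$. We evaluate cell quantities with $\bar V$ from now on. Returning to $V$ changes the results only within their stated errors.

If $B_j$ is an odd (fermionic) operator on cell $j$, then $\eta^\dagger\eta\le\{\eta^\dagger,\eta\}$ gives

$$
\|\eta\|^2\le\sum_j|v_j|^2\,\|\{B_j^\dagger,B_j\}\|\qquad\text{for }\eta=\sum_jv_jB_j. \tag{10}
$$

We expand hopping operators in the odd Hubbard operators of the 16 cell eigenstates. This gives a bounded number of terms $\sum_iA_i\eta_i$, with $\eta_i=\sum_jv_{ij}B_j$ controlled by Eq. (10).

The cell energies obey

$$
\mu_-<\mu_+<\Delta\le\min(E_3-E_2,\;E_4-E_3).
$$

The first inequality holds because the unique two-hole ground state at $U=0$ has double occupancy. For the second, $p^\dagger_\uparrow b^\dagger_\downarrow|0\rangle$ has mean energy $E_1+\Delta$ and is not an eigenstate. For the third, remove an oxygen hole whose spin species fills both orbitals; this lowers the mean energy by exactly $\Delta$.

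Now fix the sign of the doping and write $\kappa=\kappa_\pm$. The *carrier* state $|c\rangle$ is the singlet for $+$ and the empty cell for $-$. Let $Q_i$ project onto the 13 states other than the carrier and the doublet. The inequalities above imply

$$
k_i:=h_i-E_1-\mu_\pm(n_i-1)\ge gQ_i,\qquad k_i(1-Q_i)=0,
$$

with $g>0$ independent of $D$. We write $N_c$ for the number of carriers, $N_Q=\sum_iQ_i$, $K_0=\sum_ik_i$, and

$$
K=H-NE_1-\mu_\pm(\hat N-N)=K_0+\tau\mathcal T[\hat\epsilon+\rho].
$$

Projecting each $d$ and $p$ onto the three low states turns $\mathcal T[\epsilon]$ into $\pm\kappa\mathcal A$, where

$$
\mathcal A=\sum_{ij\sigma}\epsilon_{ij}\,a^\dagger_{i\sigma}a_{j\sigma},\qquad a_{j\sigma}=|\sigma\rangle\langle c|_j .
$$

Indeed, $\kappa_\pm$ in Eq. (2) is twice the product of the $d$ and $p$ matrix elements between carrier and doublet. The operator $\mathcal A$ is the hopping of the $U=\infty$ Hubbard model, and its sign is immaterial on a bipartite lattice.

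Equations (3) and (4) now follow by projection. Consider $K+\tau\sum_iw_i$, with bounded even cell operators $w_i$. By Eq. (10), replacing $\hat\epsilon+\rho$ by $\epsilon$ costs $O(\tau^2N)$ in norm. Let $H_P$ be $\mathcal T[\epsilon]+\sum_iw_i$ with every cell operator projected onto the kernel of $k_i$. Each discarded term, or its adjoint, is a sum over $i$ of bounded operators multiplied on the right by $Q_i$. Its expectation is at most $C\sum_i\langle Q_i\rangle^{1/2}$ in modulus, so

$$
K+\tau\sum_iw_i\ \ge\ \tau H_P+\tfrac g2N_Q-C\tau^2N .
$$

In a sector with given excited cells, $H_P$ is the projected model with those sites deleted. By Eq. (10), each deletion changes it by at most $C$ in norm. At temperature $\tau T$, the full and projected partition functions therefore satisfy

$$
Z_P\,e^{-C\tau N}\le Z\le Z_P\,e^{C\tau N}\big(1+Ce^{-g/(2\tau T)}\big)^N .
$$

The left inequality is the variational bound from $N_Q=0$. Choosing $w_i=\pm\zeta(n_i-1)$ gives Eq. (4).

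For $\beta=0$ apply the same argument to $(H-\mu\hat N)/V$. The small parameter is now $t/(2V)=(8D)^{-1/2}$, and we take

$$
k=n-\sum_\sigma(d^\dagger_\sigma p_\sigma+{\rm H.c.}),\qquad w=\frac2t\left[\Delta n^p+Un^d_\uparrow n^d_\downarrow-(\Delta/2+\zeta)n\right].
$$

The kernel of $k$ is the Fock space of $b=(d+p)/\sqrt2$. Projection replaces $d$ and $p$ by $b/\sqrt2$, which gives hopping $t/2$ and repulsion $U/4$. The error per cell is $O(V/D)$, and Eq. (3) follows.

For the ground state at $\beta=1/2$ we need the next order. The formal expansion is that of the cell perturbation method [15]; what must be added is an error bound uniform in $D$ and $N$. We show that there is a number conserving anti-Hermitian operator $S$ with

$$
\begin{gathered}
e^{\tau S}Ke^{-\tau S}=K_0\pm\kappa\tau\mathcal A+\tau^2(JM-fN)+\mathcal E,\\
|\langle\mathcal E\rangle|\le C\left(\tau\Lambda\langle N_Q\rangle+\tau\langle N_c\rangle+\tau^3\Lambda^2N\right)
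\end{gathered}\tag{11}
$$

in every state $\psi$. Here $f$ and $J>0$ are cell quantities computed below.

Write $\mathcal T=\mathcal T[\hat\epsilon]=\sum_{i<j}\hat\epsilon_{ij}\mathcal T_{ij}$ and $P_{ij}=(1-Q_i)(1-Q_j)$. Split each $\mathcal T_{ij}$ into its block within $P_{ij}$, its off-diagonal blocks, and its block within $1-P_{ij}$. This gives $\mathcal T=\mathcal T_0+\mathcal T_1+\mathcal T_2$. We take the Schrieffer-Wolff generator

$$
S=\sum_{i<j}\hat\epsilon_{ij}\left[(k_i+k_j)^{-1}(1-P_{ij})\mathcal T_{ij}P_{ij}-{\rm H.c.}\right]
$$

and put $\delta=[S,\,\cdot\,]$, so that $\delta K_0=-\mathcal T_1$. By Taylor's formula, the transform of $K_0+\tau\mathcal T$ is

$$
K_0+\tau(\mathcal T_0+\mathcal T_2)+\tau^2\,\delta(\mathcal T-\tfrac12\mathcal T_1), \tag{12}
$$

up to a remainder of norm at most $\tau^3(\|\delta^2\mathcal T\|+\|\delta^2\mathcal T_1\|)$.

For a bounded cell operator $O_i$, the commutator $\delta O_i$ consists of a bounded number of terms $O'_i\eta_i$. Thus $\|\delta O_i\|\le C$. Since $\delta\eta_i=\sum_j\hat\epsilon_{ij}\,\delta B_j$ and $\|\hat\epsilon\|\le\Lambda$, it follows that $\sum_i\|(\delta^2O_i)\psi\|^2\le C\Lambda^2N$. Apply the Leibniz rule to $\delta^2\sum\hat\epsilon_{ij}A_iB_j$, followed by the Cauchy-Schwarz inequality and $\|\hat\epsilon\|\le\Lambda$. This bounds the remainder by $C\tau^3\Lambda^2N$.

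In Eq. (12), $\mathcal T_0$ equals $\pm\kappa\mathcal A$ up to a negligible term. Every term $A_iB_j$ of $\mathcal T_2$ can be ordered so that either $A=QAQ$, or $A=QA$ and $B=BQ$. Equation (10) in the first case and $\|\hat\epsilon\|\le\Lambda$ in the second give $|\langle\mathcal T_2\rangle|\le C\Lambda\langle N_Q\rangle$.

For the remaining terms put $\Gamma=(N\langle N_c+N_Q\rangle)^{1/2}$. By parity, an odd Hubbard operator or its adjoint annihilates the doublet. Equation (10) then gives $|\langle\mathcal T[\rho]\rangle|\le C\tau\Gamma$. The unitary changes each cell projector by $O(\tau)$ in norm, so the transformed $\tau\mathcal T[\rho]$ contributes $O(\tau^2\Gamma+\tau^3N)$.

In the commutator in Eq. (12), disjoint pairs contribute nothing. Pairs sharing one site give terms

$$
\sum_i\sum_{j\ne l}\hat\epsilon_{ij}\hat\epsilon_{il}\,O_iB_jB'_l=\sum_iO_i\Big(\eta_i\eta_i'-\sum_j\hat\epsilon_{ij}^2B_jB_j'\Big)
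$$

with $O_i$ even. After taking the adjoint if necessary, $B'$ annihilates the doublet. Then $\sum_i\|\eta'_i\psi\|^2\le\Lambda^2\langle N_c+N_Q\rangle$, and the expectation is $O(\Lambda\Gamma)$.

Coinciding pairs give bounded two-cell operators with weights $\hat\epsilon_{ij}^2$. Up to $O(\Gamma)$, only their block on two doublets matters. That block is

$$
-\mathcal T_{ij}(k_i+k_j)^{-1}\mathcal T_{ij}=-2f_sP_{\rm singlet}-2f_tP_{\rm triplet}=-(f_s+f_t)+\tfrac12(f_s-f_t)(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j).
$$

To find $f_s$ and $f_t$, let $b'=p\cos\theta-d\sin\theta$. The transferred hole enters the orbital $b\sin2\theta+b'\cos2\theta$, and the energy denominator is the two-hole block of $h-2E_1$. Hence $f_t=\cos^22\theta/R$. In the singlet basis $bb,\ bb',\ b'b'$, the variational formula for an inverse gives

$$
f_s=\max_{v_1,v_2,v_3}\left[2\sqrt2\,v_1\sin2\theta+2v_2\cos2\theta-Rv_2^2-2Rv_3^2-Uv_0^2\right],
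$$

where $v_0=v_1\cos^2\theta-\sqrt2v_2\cos\theta\sin\theta+v_3\sin^2\theta$ is the $dd$ amplitude. Eliminating $v_1$ in favour of $v_0$ separates the variables:

$$
f_s=\frac{8\tan^2\theta}{U}+\frac{(1+2\sin^2\theta)^2+4\tan^2\theta\sin^4\theta}{R}.
$$

Summing over pairs gives $JM-fN$, with $f=(f_s+f_t)/2$ and

$$
J=\frac{f_s-f_t}2=\frac{4\tan^2\theta}{U}+\frac{4\sin^2\theta+2\tan^2\theta\sin^4\theta}{R}>0 .
$$

Finally, $\tau^2\Lambda\Gamma\le\tau\langle N_c+N_Q\rangle+\tau^3\Lambda^2N$, which completes the proof of Eq. (11). As a check, for $V\ll\Delta$ the exchange per bond, $4\tau^2J/(2D)$, reduces to the familiar $(4t^4/\Delta^2)(1/U+1/\Delta)$.

We now come to the central estimate. For every state $\psi$ and $0\le\nu\le2\sqrt\Lambda$,

$$
|\langle\mathcal A\rangle|\le(\nu+CL)\langle N_c\rangle+e^{-\nu^2/2}\left(\langle M\rangle+N/\sqrt D\right). \tag{13}
$$

Addition of angular momenta gives $\boldsymbol\sigma_i\cdot\sum_{j\sim i}\boldsymbol\sigma_j\ge-(2D+2)$, and hence $-N/(2D)\le M\le N$. The last bracket in Eq. (13) is therefore at least $N/(2\sqrt D)$.

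Simply filling the band of the $a_{\mathbf k\sigma}$ does not prove Eq. (13). Their total weight is $2N_c$, which loses a factor of two, and the result does not depend on $M$. Instead we show that carriers in the band tails see classical spins. We condition on measurements of a random subset of the spins, an idea from product state approximations [16,17], and use that subset as a statistical sample, as in Ref. [18].

Give each site independently a label $\alpha=1,2,3$, with probability $q=1/\Lambda$ each, and leave it unlabelled otherwise. Let $F$ be the unlabelled set. At a site labelled $\alpha$, measure $\sigma_i^\alpha$ and record $s_i=\pm1$, using a fair coin if the outcome is zero. Let $\omega$ comprise labels, outcomes and coins, and let $\psi_\omega$ be the resulting normalized state. For $i\in F$ put $\mathbf m_i=\langle\boldsymbol\sigma_i\rangle_\omega$, so that $|\mathbf m_i|\le1$.

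Define $\varphi$ in $\mathbb C^{2N}\otimes\text{(Fock space)}$ by $\varphi_{j\sigma}=a_{j\sigma}\psi_\omega$ on $F$ and zero elsewhere. The measurements commute with $N_c$ and with all operators on $F$. Therefore

$$
\mathbb E\langle\varphi,\epsilon\varphi\rangle=(1-3q)^2\langle\mathcal A\rangle,\qquad \mathbb E\langle N_c\rangle_\omega=\langle N_c\rangle,\qquad \|\varphi\|^2\le2\langle N_c\rangle_\omega . \tag{14}
$$

Let $\boldsymbol\varsigma$ be the transposed Pauli matrices acting on the index $\sigma$. Let $X$ be the block diagonal $2N\times2N$ matrix with $X_j=(1+\mathbf m_j\cdot\boldsymbol\varsigma)/2$ on $F$ and zero elsewhere. Then $0\le X\le1$, and

$$
W=X^{1/2}\epsilon X^{1/2}
$$

is a classical double exchange hopping matrix [19]. We will compare $\mathcal A$ with $W$.

We first control the spin fluctuations that remain after the measurement. Fix $\alpha$ and imagine measuring $\sigma^\alpha$ on $F$ as well, with the same coin rule. Then $\mathbb E[s_i|\omega]=m_i^\alpha$ on $F$. Given the labels, the $s_i$ on $F$ and on the sites labelled $\alpha$ are distributed as in a measurement of $\sigma^\alpha$ on all sites of $\psi$. We may therefore regard these $s_i$ as independent of the labels.

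Put $\xi_i=1$ on $F$, $\xi_i=-(1-3q)/q$ on sites labelled $\alpha$, and $\xi_i=0$ otherwise. The $\xi_i$ are independent, centred and bounded by $\Lambda$. Since the labelled $s_i$ are known from $\omega$, any fixed Hermitian matrices $\pi_i$ satisfy

$$
\sum_{i\in F}(s_i-m_i^\alpha)\,\pi_i=\Xi-\mathbb E[\Xi|\omega],\qquad \Xi=\sum_i\xi_is_i\pi_i . \tag{15}
$$

We apply Eq. (15) twice. For the scalars $\pi_j=\epsilon_{ij}^2$, its left side has mean square at most $\Lambda^2/(2D)$. Multiplying by $s_i$ and summing over $i\in F$ bounds the conditional spin covariances on bonds. Because ${\rm tr}\,W^2=\sum_{i<j;\ i,j\in F}\epsilon_{ij}^2(1+\mathbf m_i\cdot\mathbf m_j)$, we obtain

$$
\mathbb E\,{\rm tr}\,W^2\le(1-3q)^2\langle M\rangle+\frac{C\Lambda N}{\sqrt D}\le C\Lambda\left(\langle M\rangle+N/\sqrt D\right). \tag{16}
$$

For the second application, let $\Pi$ project onto the momenta with $L<|\epsilon_{\mathbf k}|\le\Lambda$. Its diagonal is $\vartheta\le2\Lambda^{-9}$. Take $\pi_i=\Pi|i\rangle\langle i|\Pi$, so that $\sum_i\pi_i^2=\vartheta\Pi$, and call the left side of Eq. (15) $Y_\alpha(s)$. The noncommutative Khintchine inequality [20] states that, for Hermitian matrices $A_i$ and independent fair signs,

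$$
\mathbb E\,{\rm tr}\Big(\sum_i\pm A_i\Big)^{2r}\le(2r)^r\,{\rm tr}\Big(\sum_iA_i^2\Big)^r .
$$

Removing the conditional mean in Eq. (15) and symmetrizing the $\xi_i$ each cost a factor $2^{2r}$, by Jensen's inequality. Thus

$$
\mathbb E\,{\rm tr}(\Lambda^2Y_\alpha)^{2r}\le2N\,(32\,r\vartheta\Lambda^6)^r , \tag{17}
$$

which is negligible for $r=\lceil\Lambda\rceil$.

Next we need a form of the Pauli principle that allows for the fact that $a_{j\sigma}$ changes the spins. The measurement on $F$ is described by $\mathcal P_s=\prod_{i\in F}(1+s_i\sigma_i^\alpha)/2$. For any positive semidefinite $2N\times2N$ matrices $G(s)$,

$$
\sum_s\langle\varphi,\,G(s)\otimes\mathcal P_s\;\varphi\rangle\le2\,\mathbb E[{\rm tr}\,G(s)\,|\,\omega]. \tag{18}
$$

To see this, quantize the spin along $\alpha$. Then $\mathcal P_s^{1/2}a_{j\sigma}=\sqrt2\,\delta_{\sigma s_j}a_{j\sigma}\mathcal P_s^{1/2}$. Since $\{a_{j\sigma},a^\dagger_{j\sigma}\}\le1$, Eq. (10) gives

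$$
\Big\|\mathcal P_s^{1/2}\sum_{j\sigma}v_{j\sigma}\varphi_{j\sigma}\Big\|^2\le2\|v\|^2\langle\mathcal P_s\rangle_\omega .
$$

Diagonalizing $G(s)$ proves Eq. (18). In particular, $\langle\varphi,G\varphi\rangle\le2\,{\rm tr}\,G$ if $G$ does not depend on $s$.

We can now remove the factor of two. For any $u$ in the same space as $\varphi$, the vector $\sum_\sigma a^\dagger_{j\sigma}u_{j\sigma}$ has a carrier at $j$. The Cauchy-Schwarz inequality at each site therefore gives

$$
2\,{\rm Re}\langle u,\varphi\rangle\le\langle N_c\rangle_\omega+\sum_{j\in F}\sum_{\sigma\sigma'}\langle u_{j\sigma},\,a_{j\sigma}a^\dagger_{j\sigma'}\,u_{j\sigma'}\rangle . \tag{19}
$$

The operator matrix $a_{j\sigma}a^\dagger_{j\sigma'}=|\sigma\rangle\langle\sigma'|$ is at most $(1+\boldsymbol\varsigma\cdot\boldsymbol\sigma_j)/2$. If $u=\Pi u$, the last term of Eq. (19) is hence at most

$$
\langle u,Xu\rangle+\frac12\sum_\alpha\sum_s\langle u,\ \varsigma^\alpha Y_\alpha(s)\otimes\mathcal P_s\;u\rangle . \tag{20}
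$$

Put $\tilde X=X+2\Lambda^{-2}$. Let $\mathcal B$ be the inverse of $\Pi\tilde X\Pi$ on the range of $\Pi$, and zero on its complement. Choose

$$
u=\mathcal B\varphi,\qquad\chi=\tilde X^{1/2}u .
$$

Then $\langle u,\varphi\rangle=\|\chi\|^2$ and $\Pi\varphi=\Pi\tilde X^{1/2}\chi$, while $\|\tilde X^{1/2}\mathcal B\|^2=\|\mathcal B\|\le\Lambda^2/2$.

Insert $\varsigma^\alpha Y_\alpha\le\Lambda^{-2}[1+(\Lambda^2Y_\alpha)^{2r}]$ into Eq. (20). By Eqs. (17) and (18), the expression is at most $\langle u,\tilde Xu\rangle=\|\chi\|^2$ plus a term of negligible mean. Equation (19) thus gives

$$
\mathbb E\|\chi\|^2\le\langle N_c\rangle+\text{negligible}. \tag{21}
$$

In $\langle\varphi,\epsilon\varphi\rangle$, the momenta with $|\epsilon_{\mathbf k}|\le L$ contribute at most $2L\langle N_c\rangle_\omega$ in modulus. Those with $|\epsilon_{\mathbf k}|>\Lambda$ are negligible by Eq. (18). The rest contribute $\langle\chi,\tilde X^{1/2}\epsilon\Pi\tilde X^{1/2}\chi\rangle$. Since $\|\tilde X^{1/2}-X^{1/2}\|\le\sqrt2/\Lambda$, this matrix differs from $X^{1/2}\hat\epsilon X^{1/2}$ by at most $L+C$ in norm. Restoring $\epsilon$ for $\hat\epsilon$ is again negligible by Eq. (18).

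For $\nu'=\sqrt{2n}$ we have $|W|\le\nu'+\nu'^{\,1-2n}W^{2n}$. Equations (14), (18) and (21) then yield

$$
(1-3q)^2|\langle\mathcal A\rangle|\le(\nu'+CL)\langle N_c\rangle+\Lambda^2\,\nu'^{\,1-2n}\;\mathbb E\,{\rm tr}\,W^{2n}+\text{negligible}. \tag{22}
$$

It remains to bound the classical moment. Expand ${\rm tr}\,W^{2n}$ in closed walks. Each step carries a $2\times2$ matrix $X_i^{1/2}X_j^{1/2}$ of norm at most one. The trace of their product is bounded by the product of the Hilbert-Schmidt norms of the first two factors, and so by the mean of their squares. Cyclic symmetry of the walks gives

$$
{\rm tr}\,W^{2n}\le\sum_{ij}\epsilon_{ij}\,(\epsilon^{2n-1})_{ji}\;{\rm tr}(X_iX_j)=(\epsilon^{2n})_{00}\;{\rm tr}\,W^2 . \tag{23}
$$

The equality holds because all bonds are equivalent, so that $(\epsilon^{2n-1})_{ji}=(\epsilon^{2n})_{00}\,\epsilon_{ij}$ for neighbours.

Choose the least $n$ with $\nu'\ge\nu+L$. Then $2n<\ell$ and $e^{-n}\le\Lambda^{-18}e^{-\nu^2/2}$. By Eqs. (8), (16) and (23), the second term of Eq. (22) is at most $C\Lambda^{-14}e^{-\nu^2/2}(\langle M\rangle+N/\sqrt D)$. The negligible terms can be absorbed because $e^{-\nu^2/2}\ge D^{-2}$, and division by $(1-3q)^2$ changes the coefficient of $\langle N_c\rangle$ by $o(1)$. This proves Eq. (13).

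We now obtain the lower bound in Eq. (5). A state with $(1\pm x)N$ holes has $\langle N_c\rangle\le xN+3\langle N_Q\rangle$. Choose $\nu$ by $\kappa e^{-\nu^2/2}=\tau J/2$, so that $\nu=\sqrt\Lambda+o(1)$, and insert Eq. (13) into Eq. (11). All terms proportional to $\langle N_Q\rangle$ are absorbed by $K_0\ge gN_Q$. The lowest eigenvalue $K_x$ of $K$ at doping $x$ therefore obeys, for every $x\ge0$,

$$
\frac{K_x}N+\tau^2f\ \ge\ -\kappa\tau x\,(\sqrt\Lambda+CL)+\frac{\tau^2J}{2}\frac{\langle M\rangle}N-C\tau^3\Lambda^2 . \tag{24}
$$

Here $\langle M\rangle\ge-N/(2D)$ refers to any transformed ground state. For $D^{-1/2}<x\le1$ choose instead $e^{-\nu^2/2}=x$, and use $M\le N$ in Eq. (13). In both ranges the left side of Eq. (24) is at least $-\kappa\tau x(\lambda+CL)-C\tau^3\Lambda^2$, where $\lambda=\sqrt{2\ln(1/y)}$.

For the upper bound we use a separated trial state of the kind proposed in Ref. [13]. Polarize $\lceil\ell x/y\rceil$ layers perpendicular to the first axis, and put the Néel state on the others. In the polarized layers the $a_{j\uparrow}$ act as free spinless fermions. Among the plane waves confined to single polarized layers, fill the $xN$ with the lowest values of $\pm\epsilon$. They form a fraction at most $y$ of these levels.

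By the Berry-Esseen theorem, the distribution function of the levels is within $CD^{-1/2}\le Cy$ of the standard Gaussian one. The Gaussian weight below $1-\lambda$, divided by $y=e^{-\lambda^2/2}$, diverges as $\lambda\to\infty$. Hence all filled levels lie below $1-\lambda$ once $\lambda$ exceeds a constant. For smaller $\lambda$ it suffices that their mean is not positive.

The trial state has $N_Q=0$ and $\langle M\rangle/N\le x/y+2/D$. Since $\tau^2/y\le C\tau$, Eq. (11) gives

$$
\frac{K_x}N+\tau^2f\ \le\ -\kappa\tau x\,(\lambda-C)+C\tau^3\Lambda^2 . \tag{25}
$$

As $e(1\pm x)=E_1\pm\mu_\pm x+K_x/N$, subtracting the case $x=0$ proves Eq. (5).

To derive Eq. (6), note that Eqs. (24) and (25) give, for every $x\ge0$,

$$
e(1\pm x)-e(1)\ge(\pm\mu_\pm^*-C_1\tau L)\,x-C\tau^3\Lambda^2 .
$$

For $x\le D^{-1/2}$ the reverse inequality holds with the signs of both error terms changed. If $\mu$ lies inside the plateau by at least $3C_1\tau L$, comparison with $x=0$ forces $x\le C\tau^2\Lambda^2$. If it lies beyond an edge by $v\ge3C_1\tau L$, compare with the largest admissible $x\le D^{-1/2}$ on that side. This excludes doping of the opposite sign and gives

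$$
(v+C_1\tau L)\,x\ge(v-C_1\tau L)\,D^{-1/2}-C\tau^3\Lambda^2 ,
$$

so that $x\ge D^{-1/2}/3$.

The magnetic statements follow from the same bounds. Comparing Eqs. (24) and (25) for $x\le D^{-1/2}$ gives $\langle M\rangle/N\le C(Lx/\tau+\tau\Lambda^2)$. This is the upper bound in Eq. (7), and it covers half filling. For $x\ge D^{-a}$, Eqs. (11) and (25) also require

$$
|\langle\mathcal A\rangle|\ge(\sqrt\Lambda-C)\,xN+\frac{g}{2\kappa\tau}\langle N_Q\rangle .
$$

Equation (13) with $\nu=\sqrt\Lambda-C'L$ and a large constant $C'$ then gives

$$
\langle M\rangle/N+D^{-1/2}\ge x\,e^{\nu^2/2}=x\,D^{1/2-o(1)} .
$$

Undoing the unitary changes $\langle M\rangle/N$ by $O(\tau)$. Both this and the term $D^{-1/2}$ are of lower order because $a<1$, which proves Eq. (7).

These results concern thermodynamic and equal-time quantities and do not determine spectral line shapes. They do not resolve dopings below $\ln^2D/D$, so they imply neither strict incompressibility nor a strict density discontinuity at finite $D$. The dimension from which they apply depends on $U$, $\Delta$ and $V$, and we claim no quantitative accuracy at $D=3$.

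In conclusion, the perovskite Hamiltonian has nontrivial large-$D$ limits without any selective scaling. For $t\propto D^{-1/2}$ its insulating plateau, the energy of doped carriers and their effect on the magnetic correlations can be determined with controlled errors, in the Mott-Hubbard and charge transfer regimes alike. The plateau edges are set by a balance between the Gaussian tail of the carrier band and the superexchange needed to open that tail. This balance produces the doping scale $D^{-1/2}$ and the shift of order $\sqrt{\ln D/D}$.
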